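# A short proof of the splitting formula for the pendulum with degenerate rapid forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá, M-Seara and Moreno determined the exponentially small splitting of separatrices for a rapidly forced pendulum whose forcing may lack a first harmonic. We prove their theorem from scratch, using no earlier result on separatrix splitting. The degeneracy is absorbed into a weight on the Fourier modes and needs no argument of its own. A short addendum replaces the factor $1/\log(1/\varepsilon)$ in their error term by $\varepsilon$.

## 1. The theorem

Consider
$$H=\tfrac12y^2+\bigl(1+\mu g(t/\varepsilon)\bigr)(\cos x-1),\qquad g(\tau)=\sum_{k\ne0}g_ke^{ik\tau},$$
where $g$ is real and has minimal period $2\pi$. We write $F_k$ for the $k$-th Fourier coefficient of $F$ in $\tau$, and $\langle F\rangle$ for its mean.

Let $\ell(k)$ be the least number of elements of $\{j:g_j\neq0\}$, with repetition allowed, whose sum is $k$. This set is symmetric and generates $\mathbb Z$, so $\ell(k)=\ell(-k)$ is finite. The order of degeneracy of $g$ is
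$$n=\ell(1).$$

For $\mu=0$ the upper separatrix is $x_0(u)=4\arctan e^u$, $y_0(u)=2/\cosh u$. For bounded real $\mu$ and small $\varepsilon$ the origin remains hyperbolic, since its monodromy matrix is $I+2\pi\varepsilon\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(\varepsilon^2)$. We write the upper branches of its unstable ($-$) and stable ($+$) manifolds at phase $\tau=t/\varepsilon$ as
$$x=x_0(u),\qquad y=y_0(u)+\partial_uT^\pm(u,\tau)/y_0(u).\tag{1}$$
The splitting is measured by $\partial_u\Delta$, where $\Delta=T^--T^+$. Its asymptotics involves the *inner equation*
$$\partial_\tau\psi+\partial_z\psi=\tfrac18z^2(\partial_z\psi)^2-2\mu g(\tau)/z^2.\tag{2}$$

**Theorem 1.** *Suppose $\sum|g_k|<\infty$, and fix any $\rho,\mu_0>0$.*

**(a)** *There are $R,\beta>0$ such that, for complex $|\mu|\le\mu_0$, equation (2) has $\tau$-periodic solutions $\psi^\pm$ on the half-planes $\operatorname{Im}z<-R\pm\beta\operatorname{Re}z$, with $\psi^\pm=O(z^{-2})$ and $\partial_z\psi^\pm=O(z^{-3})$. The Stokes constant*
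$$\chi(\mu)=\lim_{z\to-i\infty}e^{i(z-\tau)}(\psi^--\psi^+)(z,\tau)\tag{3}$$
*exists, the limit being uniform in $\tau$ and $\mu$. It is holomorphic for $|\mu|<\mu_0$, and $\chi(\mu)=\sum_{j\ge n}\chi_j\mu^j$. If $n=1$, then $\chi_1=4\pi g_1$. If $n=2$ and $G'=g$, then*
$$\chi_2=\frac{2\pi}3(G^2)_1=-\frac{4\pi}3\sum_{k>1}\frac{g_kg_{1-k}}{k(1-k)}.$$

**(b)** *There is $\varepsilon_0>0$ such that, uniformly for $0<\varepsilon<\varepsilon_0$ and real $\mu,u,\tau$ with $|\mu|\le\mu_0$ and $|u|\le\rho$,*
$$\partial_u\Delta=\frac{2e^{-\pi/(2\varepsilon)}}{\varepsilon^2}\left[\operatorname{Im}\bigl(\chi(\mu)e^{i(\tau-u/\varepsilon)}\bigr)+O\bigl(|\mu|e^{-\pi/(2\varepsilon)}\bigr)+O\Bigl(\frac{|\mu|^n}{\log(1/\varepsilon)}\Bigr)\right].\tag{4}$$

**Theorem 2.** *The last error term in (4) can be replaced by $O(\varepsilon|\mu|^n)$.*

### Previous results

For analytic $g$ and sufficiently small $\mu_0$, Theorem 1 is due to Baldomá, M-Seara and Moreno [1, Theorems 2.4 and 2.5], the inner solutions being those of Baldomá [2]. Their explicit formulas for $n=1,2$ follow by inserting (a) into (b). Section 6 checks that $\chi$ is their constant $\chi^{[-1]}$.

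Earlier, Baldomá, Fontich, Guardia and Seara [3] proved (4) for bounded $\mu$ with error $O(|\mu|/\log(1/\varepsilon))$, as a case of a general theorem. For $n\ge2$ that error can exceed the main term. Rapidly forced pendula had been studied in [4, 5, 6, 11], and examples with $n=2$ appear in [9, 12]. The recent work [7] also draws on [2, 3] for the periodic problem.

The only proof of (4) that I know is the one in [1]. It imports the theory of the inner equation from [2]. From [3] it imports the complex extension of the manifolds and the asymptotic formula just mentioned. It then expands in $\mu$, tracks the harmonics by two inductions, re-expands the straightened difference in a Taylor–Fourier series, bounds its coefficients by a third induction, and applies the Schwarz lemma.

### What is new

The proof below needs neither the imported results nor those inductions. Two observations replace them.

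1. **The degeneracy is a choice of norm.** Give the $k$-th harmonic the weight $(\mu_0/|\mu|)^{\ell(k)}$. This defines a Banach algebra in which $\mu g$ is bounded. Every estimate then carries a factor $|\mu|^{\ell(k)}$ on the $k$-th harmonic automatically.
2. **The inner and outer problems are one fixed-point problem.** For the right unknown, $\varepsilon\ge0$ enters the equation through a single coefficient. One contraction constructs both the manifolds and the inner solutions, and its Lipschitz estimate compares them.

Theorem 2 and the weaker hypotheses are by-products.

Several ideas are borrowed. Working near the complex singularity is due to Lazutkin [8]. Straightening the transport equation for the difference of two generating functions is due to Sauzin [10]. Inverting $\partial_\tau+\partial_z$ mode by mode along tilted paths is standard; see [2, 3, 6]. Our weight, of the kind used in Beurling algebras, encodes the sumsets used in [1].

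## 2. One equation and one norm

### The equation

A graph (1) is invariant if $T$ solves the Hamilton–Jacobi equation
$$\varepsilon^{-1}\partial_\tau T+\partial_uT=-\tfrac18\cosh^2u\,(\partial_uT)^2+2\mu g/\cosh^2u.$$
Put
$$h=\frac\pi{2\varepsilon},\qquad z=\frac u\varepsilon-ih,\qquad \psi=\varepsilon T,\qquad s=\frac{\sinh\varepsilon z}\varepsilon,\qquad L=\partial_\tau+\partial_z.$$
Since $\cosh u=i\varepsilon s$, the equation becomes
$$L\psi=\tfrac18s^2(\partial_z\psi)^2-2\mu g/s^2.\tag{5}$$
We allow $\varepsilon=0$, with $s=z$ and $h=\infty$. Then (5) is (2). When we compare the two cases, a superscript $\circ$ marks the objects with $\varepsilon=0$.

Write $\partial_z\psi=8v/s^2$. Then (5) says that $\partial_\tau\psi=-8P/s^2$, where $P=v-v^2+\mu g/4$. On a convex domain where $s\ne0$, a $\tau$-periodic $\psi$ with these two derivatives exists exactly when the mixed partials agree and $\langle P\rangle=0$. These conditions read
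$$Lv=\partial_z(v^2)+bP,\qquad \langle v\rangle=\langle v^2\rangle,\tag{6}$$
where $b=2s'/s=2\varepsilon\coth\varepsilon z$ and $b^\circ=2/z$.

### The domains

Let $\beta=\min(1,1/\rho)$, let $R\ge4$ be large, and let $0\le\varepsilon\le1/(2R)$. Define
$$D^\pm=\{z:|\operatorname{Im}z+h|<h-R\pm\beta\operatorname{Re}z\},\qquad D=D^+\cap D^-.$$
For $\varepsilon>0$, $D$ is a rhombus with top vertex $-iR$ and bottom vertex $z_*=-i(2h-R)$. Its horizontal diagonal contains the points with $u\in[-\rho,\rho]$. For $\varepsilon=0$, we take $D^\pm$ to be the half-planes of Theorem 1(a). They contain the corresponding wedges for every $\varepsilon>0$.

We use two weights in $z$:
$$m=\varepsilon+\frac1{|z|}+\frac1{|z+2ih|},\qquad \nu=|z|^2m.$$
For $\varepsilon=0$ this means $m=1/|z|$. On $D^\pm$,
$$m\le5/R,\qquad |b|\le Cm,\qquad |b-b^\circ|\le C\varepsilon^2\nu.\tag{7}$$
Indeed, the poles $0$ and $-2ih$ of $b$ are at distance at least $R/2$ from $D^\pm$, and the other poles are at distance at least $h$. Since $|\coth\xi|\le C(1+\operatorname{dist}(\xi,i\pi\mathbb Z)^{-1})$, the first two bounds follow. For $|\varepsilon z|\ge1$ the third follows from the second. For $|\varepsilon z|\le1$ it follows from $\coth\xi-1/\xi=O(\xi)$.

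### The norm

Let $0<r\le1$, let $\mu$ be complex with $|\mu|\le r\mu_0$, and set
$$w_k=r^{-\ell(k)}.$$
Then $w_k\ge w_0=1$, and $w_{j+k}\le w_jw_k$ because $\ell$ is subadditive.

All our functions are periodic in the real variable $\tau$ and holomorphic in $z$ on one of $D^+,D^-,D$. For a weight $\omega(z)>0$ put
$$|F(z)|_w=\sum_kw_k|F_k(z)|,\qquad \|F\|_\omega=\sum_kw_k\sup_z\frac{|F_k(z)|}{\omega(z)}.$$
Both norms are complete. The first is an algebra norm that dominates the supremum over $\tau$. The second satisfies
$$\|F\tilde F\|_{\omega\tilde\omega}\le\|F\|_\omega\|\tilde F\|_{\tilde\omega},\qquad\text{hence}\qquad \|F\tilde F\|_\omega\le\tfrac5R\|F\|_m\|\tilde F\|_\omega.\tag{8}$$

Since $\ell(k)=1$ whenever $g_k\ne0$,
$$|\mu g|_w\le\mu_0\sum|g_k|.$$
This is the only bound on the forcing that we use. **Consequently, all constants below are independent of $r$, $\mu$ and $\varepsilon$.** Until $R$ is fixed in Section 4, they are also independent of $R$.

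### Inverting $L$

For $k\ne0$ choose a straight path $\gamma_k(z)$ starting at $z$ as follows.

- In $D^\pm$, take the ray with direction $\pm1+i\beta\operatorname{sgn}k$.
- In $D$, take the segment to the top vertex if $k>0$, and to the bottom vertex if $k<0$. For $\varepsilon=0$ the latter means the downward vertical ray.

Each path stays in its domain, apart from an endpoint at a vertex. It rises if $k>0$ and falls if $k<0$, with slope at least $\beta$. Thus
$$|e^{ik(\xi-z)}|\le e^{-\beta|k||\xi-z|/2}\qquad(\xi\in\gamma_k(z)).\tag{9}$$
Define operators $\mathcal G$ and $\mathcal K$ by $\langle\mathcal GF\rangle=0$ and
$$(\mathcal GF)_k(z)=-\int_{\gamma_k(z)}e^{ik(\xi-z)}F_k(\xi)\,d\xi,\qquad \mathcal KF=F-\partial_\tau\mathcal GF.$$
Differentiation gives
$$L\mathcal GF=F-\langle F\rangle,\qquad \mathcal KF=\partial_z\mathcal GF+\langle F\rangle,\qquad L\mathcal KF=\partial_zF.$$

**Lemma.** *On each of the three domains, the operators $\mathcal G$, $\partial_\tau\mathcal G$ and $\mathcal K$ have norm at most $C$, both for $\|\cdot\|_m$ and for $\|\cdot\|_\nu$.*

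*Proof.* Since $|z|\ge1$ and $|z+2ih|\ge1$ on the domains, both weights satisfy $\omega(\xi)\le(1+|\xi-z|)^3\omega(z)$. By (9),
$$\sup\frac{|(\mathcal GF)_k|}\omega\le\sup\frac{|F_k|}\omega\int_0^\infty(1+t)^3e^{-\beta|k|t/2}\,dt\le\frac C{|k|}\sup\frac{|F_k|}\omega.$$
Multiply by $|k|w_k$ and sum over $k$. ∎

## 3. The manifolds and the inner solutions

On $D^\pm$ we solve $v=\mathcal K(v^2)+\mathcal G(bP)$, that is,
$$v=\mathcal G(b\mu g/4)+N(v),\qquad N(v)=\mathcal K(v^2)+\mathcal G(bv-bv^2).\tag{10}$$
By (7) and the Lemma, $\|\mathcal G(b\mu g/4)\|_m\le M-1$ for some constant $M$. Moreover,
$$N(v)-N(\tilde v)=\mathcal K\bigl((v+\tilde v)(v-\tilde v)\bigr)+\mathcal G\bigl(b(1-v-\tilde v)(v-\tilde v)\bigr).$$
So on the ball of radius $M$ for $\|\cdot\|_m$, (8) gives
$$\|N(v)-N(\tilde v)\|_\omega\le\tfrac CR\|v-\tilde v\|_\omega\qquad(\omega=m,\nu).\tag{11}$$

For large $R$, the right side of (10) therefore maps this ball into itself and is a contraction. Its fixed point $v^\pm$ is the uniform limit of the iterates of $0$. Hence it is holomorphic in $\mu$ and does not depend on $r$.

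Taking the mean of (10), and then applying $L$, gives (6) mode by mode. Together with Cauchy's estimates in $z$, this also shows that $v^\pm$ is $C^1$. We obtain solutions $\psi^\pm$ of (5).

**The case $\varepsilon=0$.** Here $\partial_z\psi^\pm=O(z^{-3})$ and $\partial_\tau\psi^\pm=O(z^{-2})$. So $\psi^\pm$ tends to a constant at infinity. We subtract it, and then $\psi^\pm=O(z^{-2})$.

**The case $\varepsilon>0$, with $\mu$ real.** The involution $F(z,\tau)\mapsto\overline{F(\bar z-2ih,\tau)}$ commutes with $\mathcal G$ and fixes both $g$ and $b=2\varepsilon\tanh u$. Hence $v^\pm$ is real for real $u$. The invariant graph (1) given by $\psi^\pm/\varepsilon$ is
$$y=y_0(u)(1-2v^\pm),\qquad \pm u\ge-\rho.$$
On it $\dot u=1-2v^\pm\ge\frac12$ for large $R$, so its orbits tend to the saddle as $t\to\pm\infty$. These graphs are therefore the stable and unstable manifolds.

**Comparison of the two cases.** The rays in $D^\pm$ do not depend on $\varepsilon$, and the restriction of $v^\circ$ lies in our ball because $m^\circ\le m$. Subtracting the two equations (10) gives, for either sign,
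$$v-v^\circ=N(v)-N(v^\circ)+\mathcal G\bigl((b-b^\circ)P^\circ\bigr).$$
The norm $\|v-v^\circ\|_\nu$ is finite since $\nu\ge m$. By (7) and (11),
$$\|v-v^\circ\|_\nu\le C\varepsilon^2.\tag{12}$$

## 4. The difference is a function of one phase

Let $\varepsilon\ge0$. On $D$ put $\delta=\psi^--\psi^+$ and $a=v^++v^-$. Subtracting the equations (5) for $\psi^-$ and $\psi^+$ gives
$$X\delta=0,\qquad X=\partial_\tau+(1-a)\partial_z.$$
We have $\|a\|_m\le C$. By the second equation in (6), also $|\langle a\rangle|\le Cm^2$.

### Straightening $X$

For large $R$, the operator $a\mathcal K$ has norm at most $\frac12$ for both weights. A Neumann series thus solves
$$B=a(\mathcal KB-1),\qquad\text{with}\qquad\|B\|_m\le C.$$
Taking the mean of this equation gives $|\langle B\rangle|\le Cm^2$. Set
$$\phi=\mathcal GB+\int_{-ih}^z\langle B\rangle(\xi)\,d\xi.$$
Then $\partial_z\phi=\mathcal KB$ and $L\phi=B$, so that
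$$X(z-\phi)=1-L\phi+a(\partial_z\phi-1)=1.$$
Like $v^\pm$, the function $\phi$ does not depend on $r$, and for $\varepsilon>0$ it is real when $\mu$ and $u$ are real.

In the upper half of $D$ (all of $D$ if $\varepsilon=0$), $m$ is comparable to $1/|\operatorname{Im}z|$, and $|\operatorname{Re}z|\le|\operatorname{Im}z|/\beta$. Integrating first vertically and then horizontally gives $\int_{-ih}^zm^2|d\xi|\le Cm(z)$. The lower half is symmetric. Hence
$$\|\phi\|_m+\|\partial_z\phi\|_m\le C.\tag{13}$$
**Now fix $R$** so large that all of the above holds and $|\phi|,|\partial_z\phi|\le\frac12$.

### The expansion

Consider the convex set of points $\zeta\in D$ at distance more than $1$ from $\partial D$. For such $\zeta$, the map $z\mapsto\zeta+\phi(z,\tau)$ contracts the disc $|z-\zeta|\le1$. Its fixed point inverts $\zeta=z-\phi(z,\tau)$. The inverse is $C^1$, holomorphic in $\zeta$ and periodic in $\tau$.

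In the coordinates $(\zeta,\tau)$ we have $X=\partial_\tau+\partial_\zeta$. So $X\delta=0$ says that the $k$-th Fourier coefficient of $\delta$ in these coordinates is $c_ke^{-ik\zeta}$, for a constant $c_k$. Thus, for $z\in D$ at distance more than $2$ from $\partial D$,
$$\delta=\sum_{k\in\mathbb Z}c_ke^{ik\theta},\qquad\theta=\tau-z+\phi(z,\tau).\tag{14}$$

This is a Laurent series in $e^{i\theta}$ that converges in an open annulus, so it may be differentiated termwise. The mean $\langle e^{ij\theta}\partial_\tau\theta\rangle$ is $1$ for $j=0$ and $0$ otherwise. Therefore, at any such $z$,
$$ik\,c_k=\langle e^{-ik\theta}\partial_\tau\delta\rangle=e^{ikz}\bigl(e^{-ik\phi}\partial_\tau\delta\bigr)_k.\tag{15}$$

Evaluate (15) at $z=-2iR$. There $|\phi|_w\le C$, and $\partial_\tau\delta=-8(1-a)(v^--v^+)/s^2$ also has bounded norm. The algebra property gives the main estimate:
$$w_k|c_k|\le C^k\qquad(k\ge1).\tag{16}$$
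For $\mu=0$ there is no splitting. For $\mu\ne0$ we may take $r=|\mu|/\mu_0$, and (16) then yields
$$|c_1|\le C|\mu|^n,\qquad |c_k|\le C^k|\mu|\quad(k\ge2).\tag{17}$$

Formula (15) also determines the negative modes. For $k\ge1$,
$$c^\circ_{-k}=0,\qquad\qquad c_{-k}=e^{-2kh}\,\overline{c_k}\quad(\varepsilon>0,\ \mu\text{ real}).\tag{18}$$
For the first identity let $z\to-i\infty$. For the second take $u=0$, where $\partial_\tau\delta$ and $\theta-ih$ are real.

### The Stokes constant

Let $\varepsilon=0$. As $z\to-i\infty$, both $\delta^\circ$ and $\phi^\circ$ tend to $0$. By (14), (16) and (18), we get $c_0^\circ=0$, and the limit (3) exists uniformly and equals $c_1^\circ$. Hence $\chi=c_1^\circ$ is holomorphic, and (17) gives $\chi=O(|\mu|^n)$. This proves Theorem 1(a), except for the values of $\chi_1$ and $\chi_2$, which are computed in Section 6.

## 5. Proof of the splitting formula

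Let $\mu\neq0$ be real, let $r=|\mu|/\mu_0$, and let $\varepsilon>0$ be small. For $z\in D$ with $|z|\le1/\varepsilon$, we have $|s^{-2}-z^{-2}|\le C\varepsilon^2$ and $\nu\le C|z|$. Since $\partial_z\delta=8(v^--v^+)/s^2$, estimate (12) gives
$$|\partial_z\delta-\partial_z\delta^\circ|_w\le C\varepsilon^2.\tag{19}$$

Take $z=-i\eta$ with $\eta=\log(1/\varepsilon)$. Differentiating (14),
$$i\,\partial_z\delta=(1-\partial_z\phi)\sum_{k\ne0}k\,c_ke^{ik\theta}.\tag{20}$$
By (13), $|\phi|_w+|\partial_z\phi|_w\le C/\eta$. By (16) and (18), for $k\ge1$,
$$|c_ke^{ik\theta}|_w\le(Ce^{-\eta})^k,\qquad |c_{-k}e^{-ik\theta}|_w\le(Ce^{\eta-2h})^k.$$
Multiply (20) by $e^\eta$. The term $k=1$ becomes $(1-\partial_z\phi)e^{i\phi}c_1e^{i\tau}$, where $|c_1e^{i\tau}|_w\le C$. The other terms have total norm $O(e^{-\eta})$. Hence
$$|ie^\eta\partial_z\delta-c_1e^{i\tau}|_w\le C/\eta.$$
The same bound holds at this point for $\delta^\circ$ and $c_1^\circ=\chi$. Subtracting and using (19), we find $w_1|c_1-\chi|\le C/\eta+C\varepsilon^2e^\eta$. Since $w_1=(\mu_0/|\mu|)^n$, this gives
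$$|c_1-\chi|\le C|\mu|^n/\log(1/\varepsilon).\tag{21}$$

Finally, let $u\in[-\rho,\rho]$. The point $z=u/\varepsilon-ih$ is at distance at least $(h-R-1/\varepsilon)/2>2$ from $\partial D$. By (18) and (20),
$$\varepsilon^2\partial_u\Delta=\partial_z\delta=2(1-\partial_z\phi)\sum_{k\ge1}k\,e^{-kh}\operatorname{Im}\bigl(c_ke^{ik(\tau-u/\varepsilon+\phi)}\bigr).$$
Here $m\le3\varepsilon$, so $\phi$ and $\partial_z\phi$ are $O(\varepsilon)$. By (17),
$$\varepsilon^2\partial_u\Delta=2e^{-h}\Bigl[\operatorname{Im}\bigl(c_1e^{i(\tau-u/\varepsilon)}\bigr)+O(\varepsilon|\mu|^n)+O(|\mu|e^{-h})\Bigr].\tag{22}$$
Together with (21), this proves Theorem 1(b). ∎

## 6. The coefficients of the Stokes constant

In this section $\varepsilon=0$. Since the limit (3) is uniform, we may take Fourier and Taylor coefficients under it:
$$\chi_j=\frac1{j!}\lim_{z\to-i\infty}e^{iz}\,\partial_\mu^j(\psi^--\psi^+)_1\big|_{\mu=0}.$$
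With $r=1$, the construction of $\chi$ applies to complex $g$ of mean zero. It is holomorphic in $(\mu g_k)\in\ell^1$, because the iterates are polynomials in this sequence. So $\chi_j$ is a continuous homogeneous polynomial of degree $j$ in the coefficients of $g$. This gives the limit formula and the analytic dependence stated in [1, Theorem 2.4].

### Computing $\chi_1$ and $\chi_2$

Suppose that $LF^\pm=f(\tau)z^{-j}$, where $j\ge2$ and $\sum|f_k|<\infty$, and that $F^\pm\to0$ as $\operatorname{Re}z\to\pm\infty$. Integration along characteristics and the residue theorem give
$$F^--F^+=\int_{\mathbb R}\frac{f(\tau+t)}{(z+t)^j}\,dt=2\pi i\sum_{k\ge1}\frac{(ik)^{j-1}}{(j-1)!}f_ke^{ik(\tau-z)}.\tag{23}$$

For either sign, write $\psi=\mu U+\mu^2V+\cdots$ and $p=\partial_zU=O(z^{-3})$. By (2),
$$LU=-2g/z^2,\qquad Lp=4g/z^3,\qquad LV=z^2p^2/8.$$
Applying (23) to $U$ gives $\chi_1=4\pi g_1$.

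The integrations by parts that [1] uses for $\chi_2$ can be condensed into one identity, which follows from the product rule:
$$L\Bigl(V-\frac{z^3p^2}{24}+\frac{Gp}3\Bigr)=\frac{4Gg}{3z^3}=\frac23\,\frac{(G^2)'}{z^3}.$$
If $g_1=0$, then (23) gives $p^--p^+=O(e^{-2|z|})$ as $z\to-i\infty$. The terms containing $p$ therefore do not contribute to the limit defining $\chi_2$. Now (23) with $j=3$ gives
$$\chi_2=-\pi i\cdot\tfrac23\,i\,(G^2)_1=\tfrac{2\pi}3(G^2)_1.$$
Substituting $G_k=g_k/(ik)$ gives the series in the statement. Theorem 1 is proved. ∎

### Agreement with the definition in [1]

In [1], the constant $\chi^{[-1]}$ is defined from solutions $\tilde\psi^\pm$ of (2) that are analytic in a strip in $\tau$ and satisfy $\partial_z\tilde\psi^\pm=O(z^{-3})$. With slope $\beta$, their domains contain our half-planes once $R$ is large. The defining expansion is
$$\tilde\psi^--\tilde\psi^+=\sum_{k<0}\chi^{[k]}e^{ik(z-\tau+O(1/z))}.$$
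Thus $\chi^{[-1]}$ is the limit (3) for $\tilde\psi^\pm$. Both differences vanish at $-i\infty$, so it suffices to show that $\tilde v=z^2\partial_z\tilde\psi/8$ equals $v$, for each sign.

Take $r=1$. Then $\|\tilde v\|_m$ is finite and $\tilde v$ solves (6). For $\tilde v$, the difference of the two sides of (10) is therefore bounded, has mean zero and is annihilated by $L$. It vanishes, because $e^{-ikz}$ is unbounded on a tilted half-plane for every $k\ne0$.

So $v$ and $\tilde v$ both solve (10). Take a ball containing both, and shrink the half-plane by increasing $R$. Then (11) gives $\tilde v=v$. Hence $\chi^{[-1]}=\chi$.

## 7. Addendum: proof of Theorem 2

Keep the notation of Section 5. By (22), it suffices to prove $w_1|c_1-\chi|\le C\varepsilon$. We use (15) with $k=1$ at the fixed point $z=-2iR$. There, (12), (19) and $\partial_\tau\delta=-(1-a)\partial_z\delta$ give $|\partial_\tau\delta-\partial_\tau\delta^\circ|_w\le C\varepsilon^2$. It remains to show that
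$$|\phi-\phi^\circ|_w\le C\varepsilon\qquad\text{at }z=-2iR.\tag{24}$$

On $D$ put $E=\mathcal G^\circ B^\circ-\mathcal GB^\circ$. The two operators differ only in their downward paths. Thus $E_k=0$ for $k\ge0$, and by Cauchy's theorem
$$E_k(z)=e^{ik(z_*-z)}(\mathcal G^\circ B^\circ)_k(z_*)\qquad(k<0).$$
By the Lemma, and since $\varepsilon|z_*|\ge1$ and $\nu(z)\ge|z|\ge1$,
$$|\partial_\tau\mathcal G^\circ B^\circ(z_*)|_w\le C/|z_*|\le C\varepsilon^2|z_*|\le C\varepsilon^2(1+|z-z_*|)\,\nu(z).$$
With (9), this gives $\|E\|_\nu\le\|\partial_\tau E\|_\nu\le C\varepsilon^2$.

Subtracting the equations for $B$ and $B^\circ$,
$$B-B^\circ=a\mathcal K(B-B^\circ)+a\,\partial_\tau E+(a-a^\circ)\mathcal K^\circ B^\circ-(a-a^\circ).$$
Since $a\mathcal K$ has norm at most $\frac12$, estimate (12) gives $\|B-B^\circ\|_\nu\le C\varepsilon^2$.

By (8), the first three terms on the right are then $O(\varepsilon^2m\nu)$. So is the mean of the fourth, because $\langle v-v^\circ\rangle=\langle(v+v^\circ)(v-v^\circ)\rangle$ by (6). In the upper half of $D$ we have $m\nu\le C$, so $|\langle B-B^\circ\rangle|\le C\varepsilon^2$ there.

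Finally,
$$\phi-\phi^\circ=\mathcal G(B-B^\circ)-E+\int_{-ih}^z\langle B-B^\circ\rangle\,d\xi-\int_{-i\infty}^{-ih}\langle B^\circ\rangle\,d\xi.$$
At $z=-2iR$ the four terms have norms $O(\varepsilon^2)$, $O(\varepsilon^2)$, $O(\varepsilon^2h)$ and $O(1/h)$. This proves (24), and with it Theorem 2. ∎

## References

1. I. Baldomá, T. M-Seara, R. Moreno, *Splitting of separatrices for rapid degenerate perturbations of the classical pendulum*, arXiv:2302.07705. Theorem numbers refer to the arXiv version.
2. I. Baldomá, *The inner equation for one and a half degrees of freedom rapidly forced Hamiltonian systems*, Nonlinearity 19 (2006).
3. I. Baldomá, E. Fontich, M. Guardia, T. M. Seara, *Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results*, J. Differential Equations 253 (2012); arXiv:1201.5152.
4. A. Delshams, T. M. Seara, *An asymptotic expression for the splitting of separatrices of the rapidly forced pendulum*, Comm. Math. Phys. 150 (1992), 433–463.
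5. V. Gelfreich, *Reference systems for splitting of separatrices*, Nonlinearity 10 (1997).
6. M. Guardia, C. Olivé, T. M. Seara, *Exponentially small splitting for the pendulum: a classical problem revisited*, J. Nonlinear Sci. 20 (2010).
7. A. Gulkanov, *Asymptotics of separatrix splitting in Gallavotti's problem*, arXiv:2611.40132.
8. V. F. Lazutkin, *Splitting of separatrices for the Chirikov standard map* (1984); English translation, J. Math. Sci. 128 (2005).
9. A. Oksasoglu, Q. Wang, *High order Melnikov method: pendulums*, J. Differential Equations 312 (2022), 176–208.
10. D. Sauzin, *A new method for measuring the splitting of invariant manifolds*, Ann. Sci. École Norm. Sup. (4) 34 (2001), 159–221.
11. D. Treschev, *Splitting of separatrices for a pendulum with rapidly oscillating suspension point*, Russian J. Math. Phys. 5 (1997).
12. Q. Wang, *Non-dominance of the Melnikov function: an example*, preprint.
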